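\documentclass[twocolumn,prl,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Reconstruction of a Multimode Gaussian State via Local Gaussian Measurements and Classical Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many copies of an $n$-mode Gaussian state are needed to reconstruct it when $K\ge2$ parties hold equal shares of the modes, make local Gaussian measurements on one copy at a time, and communicate classically between copies. For trace distance $\eps$ and quadrature variances at most $E$, the answer is $\min(K,E)^2(n^3/\eps^2+n\ln E)$, up to universal constants. For $E\ge K$, local passive optics and homodyne detection attain it. The best previous local guarantee was $E^2n^3/\eps^2$. Two distant parties thus match the leading term of the best global single-copy scheme, while a large network cannot.
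\end{abstract}

\maketitle

An entangled state that has been distributed over a network must be characterized where it is, by local operations and classical communication (LOCC). It is therefore important to know how much quantum state tomography (QST) loses when non-local operations are forbidden. Rigolin and de Oliveira \cite{rigolin}, building on Ref.~\cite{haruna}, proposed an LOCC reconstruction of two-mode Gaussian states from parity and vacuum projections, local squeezing, and local homodyne measurements (HM). They asked about more modes and about optimal sets of measurements. Their analysis assumes an unlimited supply of copies. In that limit, correlating the records of fixed quadrature measurements also gives the covariance matrix \cite{fixed}.

With finitely many copies the problem is harder, because the squeezed quadratures must be resolved and they may be spread over all the laboratories. Let $n$ be the number of modes, $E$ a bound on the quadrature variances, and $\eps$ the error in trace distance. Heterodyne detection is local and needs $O(E^2n^3/\eps^2)$ copies \cite{bittel}. For $n\ge2$ no non-adaptive single-copy Gaussian scheme does better \cite{pan}, and we know of no better guarantee for separated parties. Adaptive unsqueezing needs only $O(n^3/\eps^2)$ copies plus an overhead of roughly $n\ln\ln E$ \cite{bittel}, but it interferes all the modes. Gaussian measurements cannot avoid either $n^3/\eps^2$ \cite{resources} or $\ln\ln E$ \cite{loglog}. The first bound holds for all single-copy measurements \cite{classical}, whereas collective non-Gaussian ones reach $n^2/\eps^2$ \cite{collective}. These results leave the cost of spatial locality open.

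Here we find that cost for Gaussian measurements, by giving a protocol and a matching lower bound. The protocol rests on three assumptions: \textit{(a)} each party can apply a passive interferometer to its own modes, which for one mode is a phase shift; \textit{(b)} each party can perform ideal HM with a common phase reference; \textit{(c)} the parties can pool their records before choosing the next settings. It needs no parity or vacuum projection and no squeezer. Unlike Ref.~\cite{rigolin}, it has all the parties homodyne the same copy \cite{phase}.

We collect the quadratures in $R=(\hat x_1,\hat p_1,\dots,\hat x_n,\hat p_n)^T$, with $\hat x_j=a_j+a_j^\dagger$ and $[R_j,R_l]=2i\Omega_{jl}$. The symplectic form splits as $\Omega=\sum_{a=1}^K\Omega_a$, where $\Omega_a$ is supported on the modes of party $a$. A subspace on which the form vanishes is called isotropic, and Lagrangian if it is maximal. The Gaussian state $\rho(\mu,V)$ has the normal density $\mathcal N(\mu,V)$ as its Wigner function. Here $V+i\Omega\ge0$, and the vacuum has $V=I$. We assume $V\le EI$ with $E\ge2$, so that the uncertainty principle gives $V\ge I/E$. The mean $\mu$ is arbitrary. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $D(\rho,\rho')=\|\rho-\rho'\|_1/2$. The letters $c,C$ stand for positive universal constants that may change from line to line.

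A local Gaussian measurement returns a sample of $\mathcal N(\mu,V+\Gamma)$, where $\Gamma=\bigoplus_a\Gamma_a$ and each $\Gamma_a$ is a physical covariance matrix. This covers local Gaussian unitaries and ancillas, and we include HM as a limiting case. A protocol applies one such measurement to each copy, chosen in any way from the earlier outcomes. Let $N_{\rm loc}$ be the least number of copies with which some protocol returns, for every allowed $\rho$, an estimate with $D(\hat\rho,\rho)\le\eps$ with probability at least $2/3$.

The parties keep a positive definite matrix $U$, the frame, which is their current guess for the shape of $V$. In this frame the covariance matrix and the local forms are
\begin{equation}
X=U^{-1/2}VU^{-1/2},\quad \Theta_a=U^{-1/2}\Omega_aU^{-1/2}.
\end{equation}
Call an orthogonal projector $P$ on $\mathbb R^{2n}$ a \textit{setting} if $P\Theta_aP=0$ for every $a$. For a setting, the parts of the quadratures $PU^{-1/2}R$ that belong to party $a$ commute with one another. They lie in a local Lagrangian subspace, so one passive interferometer and HM measure them all. By adding their results the parties obtain a sample of $\mathcal N(PU^{-1/2}\mu,PXP)$, with no added vacuum noise. Every rank-one projector is a setting, since the $\Theta_a$ are antisymmetric. An efficient protocol needs larger ones.

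\textit{(i) Determination of the settings.} We show that for any $K$ real antisymmetric matrices $\Theta_a$ there is a distribution over settings such that
\begin{equation}
\Ex_P\|PHP\|_F^2\ge\beta\|H\|_F^2,\qquad \beta=\frac1{8(K+1)^2},
\label{design}
\end{equation}
for every real symmetric $H$. The bound does not involve the norms of the $\Theta_a$, which can grow without limit with the entanglement.

The set of settings is compact. By the minimax theorem, it suffices to find, for each distribution over $H$ with $\|H\|_F=1$, one setting with $\langle\|PHP\|_F^2\rangle\ge\beta$. The brackets denote the average over $H$. We build $P$ greedily. Common isotropic subspaces are known to behave like independent sets of a graph \cite{bei}; the new ingredient is a potential that controls $PHP$.

Let $L=K+1$. We maintain mutually orthogonal projectors $P$ (chosen directions) and $\Pi$ (available directions) with $P\Theta_a(P+\Pi)=0$ for all $a$, starting from $P=0$ and $\Pi=I$. A step picks a unit vector $w$ in the range of $\Pi$ and replaces $P$ by $P+ww^T$. It replaces $\Pi$ by $\Pi_w$, the projector onto the vectors in the range of $\Pi$ that are orthogonal to $w,\Theta_1w,\dots,\Theta_Kw$. Antisymmetry shows that the constraints are preserved. The projector $\Delta=\Pi-\Pi_w$ has rank between $1$ and $L$. Define
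\begin{equation}
\Phi=\big\langle\|PHP\|_F^2+L^{-1}\|\Pi HP\|_F^2+\beta\|\Pi H\Pi\|_F^2\big\rangle .
\end{equation}
Expanding the three terms, a step raises $\Phi$ by at least
\[
\gamma(w)-L^{-1}\langle\|PH\Delta\|_F^2\rangle-2\beta\langle\|\Pi H\Delta\|_F^2\rangle,
\]
where
\[
\gamma(w)=\big\langle(w^THw)^2+2|PHw|^2+L^{-1}|\Pi_wHw|^2\big\rangle .
\]
Let $\alpha_1$ and $\alpha_2$ be the maxima of $\langle|PHw|^2\rangle$ and $\langle|\Pi Hw|^2\rangle$ over unit vectors in the range of $\Pi$, attained at $u$ and $v$, respectively. The change in $\Phi$ is then at least
\begin{equation}
\gamma(w)-\alpha_1-2\beta L\alpha_2 .
\label{step}
\end{equation}

Take an orthonormal basis $y_1=v,y_2,\dots,y_l$ of the range of $\Pi-\Pi_v$, so $l\le L$. Among the candidates $u$, $v$ and $w_i^\pm=(v\pm y_i)/\sqrt2$, $i\ge2$, choose the one with the largest gain, and call that gain $\gamma$. The candidate $u$ gives $\alpha_1\le\gamma/2$. The candidate $v$ gives $\langle|\Pi_vHv|^2\rangle\le L\gamma$ and $\langle(y_1^THv)^2\rangle\le\gamma$. For $i\ge2$, the symmetry of $H$ implies
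\[
2y_i^THv=(w_i^+)^THw_i^+-(w_i^-)^THw_i^- ,
\]
so $\langle(y_i^THv)^2\rangle\le\gamma$ as well. Hence
\[
\alpha_2=\langle|\Pi_vHv|^2\rangle+\sum_i\langle(y_i^THv)^2\rangle\le2L\gamma ,
\]
and (\ref{step}) is at least $\gamma(1-1/2-4\beta L^2)=0$. The potential starts at $\beta$ and never decreases. After at most $2n$ steps $\Pi=0$ and $\Phi=\langle\|PHP\|_F^2\rangle$, which proves Eq.~(\ref{design}).

A short list of settings is enough. The maps $H\mapsto PHP$ are orthogonal projectors on a space of dimension less than $4n^2$, and their mean is at least $\beta$ times the identity. By the matrix Chernoff bound \cite{tropp}, the average of $T$ independent draws has an eigenvalue below $\beta/2$ with probability at most $4n^2e^{-T\beta/8}$. So there are $T=O(K^2\ln n)$ settings for which the map
\begin{equation}
\mathcal M(H)=\frac1T\sum_{j=1}^TP_jHP_j
\label{map}
\end{equation}
has all its eigenvalues at least $\beta/2$.

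\textit{(ii) Determination of $X$.} The parties take $N$ pairs of copies, with $N$ a multiple of $T$, and cycle through this list. Both copies of pair $j$ are measured with $P_j$. The difference of the two outcomes, divided by $\sqrt2$, is a vector $z_j\sim\mathcal N(0,P_jXP_j)$. Linear inversion, as in compressed covariance estimation \cite{azizyan}, gives the unbiased estimator
\begin{equation}
\hat X=\mathcal M^{-1}\Big(\frac1N\sum_jz_jz_j^T\Big).
\end{equation}
Fix a unit vector $u$ and put $H_u=\mathcal M^{-1}(uu^T)$. Then $u^T\hat Xu$ is distributed as $g^TBg$, where $g$ is standard normal and $B$ is block diagonal with blocks $X^{1/2}P_jH_uP_jX^{1/2}/N$. We have
\begin{align*}
\|B\|_F^2&\le\|X\|^2\,\Tr[H_u\mathcal M(H_u)]/N\le2\|X\|^2/(\beta N),\\
\|B\|&\le\|X\|\,\|H_u\|_F/N\le2\|X\|/(\beta N).
\end{align*}
A Gaussian quadratic form deviates from its mean by more than $2\|B\|_F\sqrt\tau+2\|B\|\tau$ with probability at most $2e^{-\tau}$ \cite{books}. Take $\tau=2n\ln9+\ln200$ and let $u$ run over a $1/4$-net of the unit sphere with at most $9^{2n}$ points. The norm $\|\hat X-X\|$ is at most twice the largest deviation on the net. Thus, for $0<\xi\le1$, $O(K^2n/\xi^2)$ copies give
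\begin{equation}
\Pr\big(\|\hat X-X\|\le\xi\|X\|\big)\ge0.99 .
\label{opnorm}
\end{equation}

\textit{(iii) Overcoming the unknown squeezing.} Equation (\ref{opnorm}) resolves the small eigenvalues of $X$ only when its condition number $\kappa$ is bounded. We therefore refine the frame in rounds, following the idea of Refs.~\cite{bittel,kamath}. Initially $U=I$ and $\kappa\le E^2$. A round runs step (ii) with $\xi=1/50$ and makes the update
\begin{equation}
U\to U^{1/2}YU^{1/2},\qquad Y=\hat X_++\|\hat X\|I/8,
\end{equation}
where $\hat X_+$ is the positive part of $\hat X$. The new condition number $\kappa'$ is that of $Y^{-1/2}XY^{-1/2}$.

On the event in Eq.~(\ref{opnorm}) we have $\|\hat X_+-X\|\le2\xi\|X\|$, and hence
\[
X\le Y\le X+\|X\|I/4\le(1+\kappa/4)X .
\]
So $\kappa'\le1+\kappa/4$. Outside that event $Y$ still has condition number at most $9$, so $\kappa'\le9\kappa$. It follows that $\Ex\kappa'\le1+\kappa/2$. After $\lceil2\log_2E\rceil$ rounds $\Ex\kappa\le3$, and $\kappa\le30$ with probability at least $0.9$. These rounds use $O(K^2n\ln E)$ copies.

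Now let $\theta=\eps/(10n)$ and run step (ii) once more with $\xi=\theta/30$, using $O(K^2n^3/\eps^2)$ copies. If $\kappa\le30$ and this run succeeds, then $\hat V=U^{1/2}\hat XU^{1/2}/(1-\theta)$ satisfies
\begin{equation}
V\le\hat V\le(1+3\theta)V,
\label{sandwich}
\end{equation}
and in particular it is physical. To find the mean, measure each of the $2n$ components of $U^{-1/2}R$ on $N'$ copies and average. This gives $\Ex|V^{-1/2}(\hat\mu-\mu)|^2\le2n\kappa/N'$. So $O(n^2/\eps^2)$ copies in all ensure $|V^{-1/2}(\hat\mu-\mu)|\le\eps/2$ with probability $0.9$. By Theorem 8 of Ref.~\cite{bittel}, the trace distance between any Gaussian states $\rho(\mu,V)$ and $\rho(\hat\mu,\hat V)$ is at most
\[
|V^{-1/2}(\hat\mu-\mu)|+\tfrac{1+\sqrt3}8\Tr\big[(V^{-1}+\hat V^{-1})|\hat V-V|\big].
\]
Equation (\ref{sandwich}) bounds the trace by $12n\theta$. Hence $D\le\eps$ with probability at least $0.79$.

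When $E<K$ the parties can instead use local heterodyne detection, with its $O(E^2n^3/\eps^2)$ copies \cite{bittel,pan}. We have now proved the upper bound in our main result.

\textit{There is a universal $\eps_0>0$ such that, for $K\ge2$ parties with $b=n/K$ modes each, $E\ge2$ and $0<\eps\le\eps_0$,}
\begin{equation}
N_{\rm loc}=\Theta\!\left[\min(K,E)^2\left(\frac{n^3}{\eps^2}+n\ln E\right)\right],
\label{main}
\end{equation}
\textit{with universal constants. The upper bound holds for any division of the modes among the parties. The first term remains a lower bound for all adaptive single-copy measurements whose POVM elements are multiples of Gaussian states that factorize over the parties.}

The wider class in the last sentence lets a party choose its Gaussian measurement after hearing what the others found on the same copy. Table~\ref{tab} compares Eq.~(\ref{main}) with earlier results. It remains to prove the lower bounds.

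\begin{table}[ht]
\caption{\label{tab}Copies used by single-copy Gaussian schemes, up to constants, for $E\ge K$. The total is the sum of the two columns. The global overhead omits a factor of at most $\ln\ln\ln E$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Leading term & Overhead\\ \hline
Local heterodyne \cite{bittel,pan} & $E^2n^3/\eps^2$ & none\\
Global adaptive \cite{bittel} & $n^3/\eps^2$ & $n\ln\ln E$\\
LOCC, Eq.~(\ref{main}) & $K^2n^3/\eps^2$ & $K^2n\ln E$\\
LOCC, two modes & $1/\eps^2$ & $\ln E$
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{(iv) Construction of the hard states.} We squeeze many commuting quadratures in such a way that a local measurement can resolve only a few of them. We need an even $m$ with $cn\le m\le n$, an integer $1\le k\le\min(m/2,Cb)$, and a $2n\times m$ matrix $W$ with $W^TW=I$ and $W^T\Omega W=0$. They must have the following property. For every direct sum $M=\bigoplus_aM_a$ of local Lagrangian subspaces, with projector $P_M$, at most $k$ singular values of $P_MW$ exceed $0.9$. Identify $\mathbb R^{2n}$ with $\mathbb C^n$, and let $K_0$ be a large constant.

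For $K<K_0$, let the range of $W$ be the Einstein-Podolsky-Rosen subspace $\{(z,z^*,0,\dots,0):z\in\mathbb C^b\}$ of the first two parties, with $m=2b$ and $k=b$. The $b$ real conditions $z\perp M_1$ force $|P_Mw|^2\le|w|^2/2$ for $w$ in this subspace, as required.

For $K\ge K_0$, let $W$ consist of the first $m$ columns of a Haar-random unitary, acting on $\mathbb R^m$. Every $M$ equals $Z\mathbb R^n$ for a block-diagonal unitary $Z$ with blocks of size $b$, and $|P_MW\zeta|=|\mathrm{Re}(Z^\dagger W\zeta)|$. For a real $m\times k$ matrix $O$ with orthonormal columns, put $f=\|\mathrm{Re}(Z^\dagger WO)\|_F$. Then $\Ex f^2=k/2$, and $f$ is a 1-Lipschitz function of the random unitary in Frobenius norm. Such a function exceeds its mean by $t$ with probability at most $e^{-cnt^2}$ \cite{meckes}. So $f>0.81\sqrt k$ has probability at most $e^{-cnk}$.

The pairs $(Z,O)$ have a $0.02$-net in operator norm with at most $101^{2nb+mk}$ points, and moving to the net changes $f$ by at most $0.04\sqrt k$. Take $k=C_1b$ with $C_1$ a large integer, and let $m$ be the largest even number below $c_1n$ with $c_1$ small. The union bound gives a $W$ with $f\le0.85\sqrt k$ for all $Z$ and $O$. The $k$th singular value of $P_MW$ is then at most $0.85$. We fix $K_0$ so that $K\ge K_0$ implies $m\ge\max(2k,8)$.

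For $I/E\le\Sigma\le EI$ consider the centered state with
\begin{align}
V&=W\Sigma W^T+V_\perp,\label{family}\\
V_\perp&=I-WW^T+(E-1)\,\Omega WW^T\Omega^T .\nonumber
\end{align}
Up to a passive unitary, it consists of $m$ modes with position covariance $\Sigma$ and momentum covariance $EI$, together with $n-m$ vacua. It is thus physical and has $V\le EI$. Reference \cite{pan} uses a random interferometer to hide such quadratures from a non-adaptive observer. Here $W$ is known to the parties, and only locality obstructs them.

Indeed, by the Williamson and Bloch-Messiah decompositions each $\Gamma_a$ dominates the projector onto a local Lagrangian subspace. The orthogonal complement of that subspace is also Lagrangian, so $\Gamma\ge I-P_M$ for some $M$ as above. Split $WW^T=Q_0+Q_1$ into projectors, with $Q_0$ of rank $k$ and $\|P_MQ_1\|\le0.9$. Since $\|P_M+Q_1\|\le1+\|P_MQ_1\|$, we obtain $V_\perp+\Gamma\ge I/10-Q_0$. The positive matrix $V_\perp+\Gamma$ therefore has at most $k$ eigenvalues below $1/10$, and
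\begin{equation}
V_\perp+\Gamma\ge(I-Q)/10
\label{noise}
\end{equation}
for a projector $Q$ of rank $k$ that does not depend on $\Sigma$.

In both lower bounds $\Sigma$ depends on a $p\times q$ matrix $A$, with $p+q=m$ and $\|A\|\le t$. Call the state $\rho_A$. Repeat a given protocol a constant number of times and keep an estimate that lies within $2\eps$ of most of the estimates. Its error is at most $3\eps$, except with a probability that we can make as small as we like. Passing to a member of the family within $3\eps$ of it, we obtain from $N=O(N_{\rm loc})$ copies a matrix $\hat A$, with $\|\hat A\|\le t$, such that
\begin{equation}
\Pr\big[D(\rho_{\hat A},\rho_A)\le6\eps\big]\ge1-\delta_0 .
\label{amplified}
\end{equation}
Here $\delta_0\le0.1$ is a small constant fixed below. Finite squeezing approximates HM in total variation, uniformly over the family, so we may take each $\Gamma$ finite.

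We draw $A$ from the prior
\[
\pi_0(A)\propto\phi(\|A\|/t)^2\,e^{-\|A\|_F^2/2\sigma^2},\qquad\sigma=\frac t{8\sqrt m},
\]
with $\phi(r)=\max\{0,\min(1,2-2r)\}$. Following Ref.~\cite{loglog}, we track the Fisher information of the posterior $\pi_j$ after $j$ copies. We need it as a $p\times p$ matrix,
\begin{equation}
J_j=\Ex_{\pi_j}\big[(\nabla\ln\pi_j)(\nabla\ln\pi_j)^T\big],
\end{equation}
where the gradient is a $p\times q$ matrix. Under the Gaussian factor of $\pi_0$ alone, $\Ex\|A\|\le\sigma(\sqrt p+\sqrt q)\le t/4$ \cite{books}, so $\phi=1$ with probability at least $1/2$. The cutoff is $2/t$-Lipschitz in Frobenius norm. Therefore
\begin{equation}
\Tr J_0\le4\,(16/t^2+pq/\sigma^2)\le Cm^3/t^2 .
\label{prior}
\end{equation}
Let $S$ be the gradient of the log-likelihood of the next outcome. It has mean zero for each $A$. Given the past, Bayes' rule then yields
\begin{equation}
\Ex J_{j+1}=J_j+\Ex[SS^T].
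\label{chain}
\end{equation}
Each $\sqrt{\pi_j}$ is Lipschitz with compact support, so the integrations by parts below have no boundary terms.

\textit{(v) Necessity of the first term.} Take $p=q=m/2$, $t=C_0\eps/m$, and
\begin{equation}
\Sigma=\frac{I+H}E,\qquad H=\begin{pmatrix}tI&A\\A^T&tI\end{pmatrix}\ge0 .
\end{equation}
The constant $C_0$ is large, and $\eps_0\le C_0^{-2}$. As in Refs.~\cite{resources,classical}, weak noise on a pure state has a large effect in trace distance. A fixed Gaussian unitary maps $\rho_A$ to a mixture of coherent states with real amplitudes $\alpha\sim\mathcal N(0,H/4)$. The one-photon block of this mixture is $\Ex[e^{-|\alpha|^2}\alpha\alpha^T]$. It differs from $H/4$ in trace norm by at most $\Ex|\alpha|^4\le3(mt/4)^2\le\eps$.

The event in Eq.~(\ref{amplified}) thus implies $\|\hat H-H\|_1/4\le14\eps$, that is, $\|\hat A-A\|_1\le28\eps$. Since $\|\hat A-A\|\le2t$ always holds,
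\begin{equation}
\Ex\|\hat A-A\|_F^2\le(56/C_0+2\delta_0)\,mt^2 .
\label{mse}
\end{equation}

We next bound $S$ for the wider class of measurements. An outcome $o$ has likelihood proportional to the density of $\mathcal N(0,V+\Gamma_o)$ at some point $r_o$, where $\Gamma_o$ is block diagonal and may depend on $o$. Put
\[
s=\frac{W^T(V+\Gamma_o)^{-1}r_o}{\sqrt E},\quad G=\frac{W^T(V+\Gamma_o)^{-1}W}E .
\]
Differentiation shows that $S$ is the off-diagonal block of $ss^T-G$. We have $G\le W^TV^{-1}W/E\le I$. By Eq.~(\ref{noise}), at most $k$ eigenvalues of $G$ exceed $10/E$. Hence
\begin{equation}
\Tr G\le\chi\equiv k+10m/E\le Cn/\min(K,E).
\end{equation}

Displacing the state by $Wv/\sqrt E$ multiplies the likelihood by $\exp(v^Ts-v^TGv/2)$. The POVM is normalized, so this factor has expectation one for every $v$. Averaging over $v\sim\mathcal N(0,I)$, as is done for self-normalized processes \cite{pena}, gives
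\[
\Ex\big[\det(I+G)^{-1/2}e^{s^T(I+G)^{-1}s/2}\big]=1 .
\]
Consequently $\Ex e^{|s|^2/4}\le e^{\chi/2}$. Since $\chi\ge1$, this implies $\Ex|s|^4\le C\chi^2$, and so $\Ex\|S\|_F^2\le C\chi^2$.

Integration by parts gives $\Ex\,\Tr[(\hat A-A)^T\nabla\ln\pi_N]=pq$. The Cauchy-Schwarz inequality turns this into the van Trees bound \cite{gill}, $(pq)^2\le\Ex\|\hat A-A\|_F^2\;\Ex\Tr J_N$. Inserting Eqs.~(\ref{prior}), (\ref{chain}) and (\ref{mse}),
\[
m^4/16\le C\,(56/C_0+2\delta_0)\,(m^4+Nmt^2\chi^2).
\]
Choose $C_0$ and $\delta_0$ so that the prefactor on the right is at most $1/32$. Then
\begin{equation}
N\ge\frac{m^3}{t^2\chi^2}\ge c\min(K,E)^2\frac{n^3}{\eps^2}.
\label{first}
\end{equation}

\textit{(vi) Necessity of the second term.} We return to measurements whose $\Gamma$ is fixed before the copy is measured. We may assume $\ln E\ge n^2/\eps^2$, because otherwise Eq.~(\ref{first}) already gives the lower bound in Eq.~(\ref{main}). Then $E>K$, and a small $\eps_0$ makes $E$ as large as we need. We may also assume $N\le K^2n\ln E\le(\ln E)^3$.

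Set $t=1$ and $\eta=2E^{-1/4}$. Let $\Sigma$ be the covariance of
\begin{equation}
\zeta=E^{-1/4}\,(x,\;Ax+\eta y),
\end{equation}
where $x\in\mathbb R^q$ and $y\in\mathbb R^p$ are independent standard normal vectors. The map $(x,y)\mapsto(x,Ax+\eta y)$ has norm at most $\sqrt3$, and its inverse has norm at most $\sqrt3/\eta$. So $I/E\le\Sigma\le3E^{-1/2}I$.

For a unit vector $e$, the quadrature along $W(-A^Te,e)$ has variance $E^{-1/2}\eta^2$ in $\rho_A$. In $\rho_{\hat A}$ its variance is $E^{-1/2}[\eta^2+|(\hat A-A)^Te|^2]$. Centered normal laws whose variances differ by a factor of two or more are at least a constant apart in total variation. For small $\eps_0$, the event in Eq.~(\ref{amplified}) therefore implies $\|\hat A-A\|\le\eta$.

The outcome on one copy is distributed as $W\zeta$ plus independent noise of covariance $V_\perp+\Gamma$. By Eq.~(\ref{noise}), it can be generated by adding independent Gaussian noise to
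\[
QW\zeta+(I-Q)(W\zeta+g/\sqrt{10}),
\]
with $g$ standard normal. Deleting $W\zeta$ from the last bracket changes the law by at most $C\,\Ex|\zeta|\le C\sqrt m\,E^{-1/4}$ in total variation. Summed over the $N$ copies, this is less than $0.1$. What remains depends on $\zeta$ only through $k$ linear combinations.

We have thus obtained a classical observer who finds $A$ to within $\eta$ with probability at least $2/3$. On each copy this observer chooses an $m\times k$ matrix $F$ of rank $k$ and sees only $z=E^{1/4}F^T\zeta$.

Suppose first that $m\ge8$, and take $p=\lfloor m/4\rfloor$. Split $F$ into its first $q$ rows $F_1$ and its last $p$ rows $F_2$. Then $z\sim\mathcal N(0,\Xi)$, where
\[
\Xi=B^TB+\eta^2F_2^TF_2,\qquad B=F_1+A^TF_2 .
\]
Write $z=\Xi^{1/2}g$, with $g$ now standard normal in $\mathbb R^k$. The gradient of the log-likelihood is
\[
S=F_2\,\Xi^{-1/2}(gg^T-I)\,\Xi^{-1/2}B^T .
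\]
Since $B^TB\le\Xi$ and $\Ex(gg^T-I)^2=(k+1)I$,
\begin{equation}
\Ex[SS^T|A]\le(k+1)F_2\,\Xi^{-1}F_2^T .
\label{score}
\end{equation}

The right side is large only when $F$ is finely tuned to $A$, and such tuning requires a sharp posterior. Hardy's inequality makes this precise. In $\mathbb R^\ell$ with $\ell\ge3$, for any point $v_0$ and any nonnegative $\pi$ with $\sqrt\pi$ in the Sobolev space $H^1$, it reads
\begin{equation}
(\ell-2)^2\int\frac{\pi(v)\,dv}{|v-v_0|^2}\le\int\pi\,|\nabla\ln\pi|^2\,dv .
\label{hardy}
\end{equation}

Let $\pi$ and $J$ be the current posterior and its Fisher matrix. For a unit vector $e$, the first entry $\nu$ of $A^Te$ lies in $[-1,1]$. Integration by parts gives $1\le\Ex[\nu^2]\,e^TJe$, so $J\ge I$. Multiplying $F$ on the right by an invertible matrix does not change what is observed. We may therefore assume that $F_2^TJ^{-1}F_2$ is diagonal, with entries $0$ or $1$. Denote the columns of $F_2$ and $B$ by $f_i$ and $B_i$. Then
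\[
\Tr(J^{-1}F_2\,\Xi^{-1}F_2^T)=\sum_{i:f_i\ne0}(\Xi^{-1})_{ii}\le\sum_{i:f_i\ne0}d_i^{-2},
\]
where $d_i$ is the distance from $B_i$ to the span of the other columns of $B$. The inequality holds because $\Xi$ is the Gram matrix of the vectors $(B_i,\eta f_i)$.

Fix $i$ with $f_i\ne0$ and put $e=J^{-1}f_i$. The shift $A\to A+ev^T$, with $v\in\mathbb R^q$, moves $B_i$ by $v$ and leaves the other columns of $B$ unchanged. On each fiber of these shifts, apply Eq.~(\ref{hardy}) in the $\ell\ge q-k+1$ directions orthogonal to the other columns. Integrating over the remaining variables gives
\[
(q-k-1)^2\,\Ex_\pi d_i^{-2}\le\Ex_\pi|(\nabla\ln\pi)^Te|^2=e^TJe=1 .
\]
Here $q-k-1\ge m/4-1\ge m/8$. Equations (\ref{chain}) and (\ref{score}), with the concavity of $\ln\det$, now yield
\begin{align}
\Ex\ln\det J_{j+1}-\ln\det J_j&\le\Tr\big(J_j^{-1}\Ex[SS^T]\big)\nonumber\\
&\le128\,k^2/m^2 .
\label{growth}
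\end{align}

To see how large $J_N$ must be, let $\lambda$ be its least eigenvalue and $e$ the corresponding unit eigenvector. The posterior density of $\nu$, the first entry of $A^Te$, is at most half the $L^1$ norm of its derivative. It is therefore at most $\sqrt\lambda/2$. Given the record, the observer succeeds with probability at most $\eta\sqrt\lambda$. Hence $\lambda\ge1/(9\eta^2)=\sqrt E/36$ with probability at least $1/3$. Using $J_N\ge I$ and Eqs.~(\ref{prior}) and (\ref{growth}),
\[
\frac p3\ln\frac{\sqrt E}{36}\le\Ex\ln\det J_N\le p\ln(Cm^3)+\frac{128Nk^2}{m^2}.
\]
Since $m^2\le\ln E$ and $E$ is large, we conclude that
\begin{equation}
N\ge c\,(m^3/k^2)\ln E\ge c\,K^2n\ln E .
\end{equation}

\textit{(vii) Overcoming the restriction $m\ge8$.} If $m<8$, then $K<K_0$ and $b\le3$. So $n$ is bounded and we only need $N\ge c\ln E$. Keep one mode for each of the first two parties and put all other modes in the vacuum, where they act as local ancillas. This leaves the two-mode problem, with $p=q=k=1$. The reduction in (vi) still applies. Each informative observation is, after rescaling, a sample of $\mathcal N(0,(A-A_*)^2+\eta^2)$, with $A_*$ chosen by the observer. Equation (\ref{hardy}) is not available in one dimension, so we use a fractional substitute. A related converse for scalar control with multiplicative noise is proved in Ref.~\cite{ding}.

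Let $A$ be uniform on $[-1,1]$, and let $\psi_j(A,o)$ be the joint density of $A$ and the record $o$ after $j$ copies. Define
\[
\Lambda_j=\sup_{h>0}\frac1{\sqrt h}\int|\psi_j(A+h,o)-\psi_j(A,o)|\,dA\,do ,
\]
so that $\Lambda_0=\sqrt2$. Let $\omega_j(r)$ be the supremum of the probability that $A$ lies in an interval of length $r$ selected from the record. Shifting such an interval by $r$, $2r$ or $3r$ changes this probability by at most $\Lambda_j\sqrt{3r}$. The four intervals tile one of length $4r$, so $\omega_j(r)\le\omega_j(4r)/4+\Lambda_j\sqrt{3r}$. Iterating, and using $\omega_j\le1$,
\begin{equation}
\omega_j(r)\le4\Lambda_j\sqrt r .
\label{interval}
\end{equation}

Under $A$ and $A+h$, the standard deviations of the next observation differ by at most $h$, and the first is at least $|A-A_*|$. The two laws thus differ in $L^1$ by at most $C\min(1,h/|A-A_*|)$. By Eq.~(\ref{interval}),
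\[
\Ex\min\Big(1,\frac h{|A-A_*|}\Big)\le\int_0^1\omega_j(2h/u)\,du\le12\Lambda_j\sqrt h .
\]
The triangle inequality gives $\Lambda_{j+1}\le C\Lambda_j$. Success requires $2/3\le\omega_N(2\eta)\le C^{N+1}\sqrt\eta$, and therefore $N\ge c\ln E$. This completes the proof of Eq.~(\ref{main}).

In summary, local HM and classical communication reconstruct any Gaussian state of any number of modes. For equal shares and $E\ge K$, no other sequence of local Gaussian measurements saves more than a constant factor in copies. This answers the two questions of Ref.~\cite{rigolin} within Gaussian states and measurements, and it shows how far the equivalence between local and global QST extends. A bounded number of parties reach the leading term $n^3/\eps^2$, which even non-local and non-Gaussian single-copy measurements cannot improve \cite{classical}. With one mode per party and $E\ge n$, that term becomes $n^5/\eps^2$. Already for two modes, locality raises the energy overhead from about $\ln\ln E$ to $\ln E$.

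Some problems remain open. First, our lower bounds do not cover non-Gaussian local detectors, such as parity projections, or local measurements on several copies at once, and we do not know whether these can reduce the factor $K^2$. Second, the $\ln E$ lower bound is proved only for settings that are adapted between copies, and its extension to feed-forward within a copy is unsettled.

\begin{thebibliography}{99}
\bibitem{rigolin} G. Rigolin and M. C. de Oliveira, arXiv:0807.1362.
\bibitem{haruna} L. F. Haruna, M. C. de Oliveira, and G. Rigolin, arXiv:quant-ph/0702081.
\bibitem{fixed} For schemes with fixed settings see, e.g., J. \v{R}eh\'a\v{c}ek \textit{et al.}, arXiv:0902.0823; A. Dutta, S. Ghosh, J. Kim, and R. Sengupta, arXiv:2103.12987; C. Roh, G. Gwak, Y.-D. Yoon, and Y.-S. Ra, arXiv:2603.21380.
\bibitem{bittel} L. Bittel, F. A. Mele, J. Eisert, and A. A. Mele, arXiv:2508.14979. Their first moments equal ours divided by $\sqrt2$, so their perturbation bound implies the one quoted here.
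\bibitem{pan} B.-S. Pan, Z. Zhang, Senrui Chen, and J. Preskill, arXiv:2612.18669, Theorems 1 and 4.
\bibitem{resources} Senrui Chen, F. A. Mele, M. Fanizza, A. Li, Z. Mann, H.-Y. Huang, Y. Chen, and J. Preskill, arXiv:2603.18136.
\bibitem{loglog} Sitan Chen, W. Gong, Q. Ye, and Z. Zhang, arXiv:2607.12983.
\bibitem{classical} Senrui Chen, A. A. Mele, F. A. Mele, and J. Preskill, arXiv:2609.26705, Theorem 1. See also R. Rubin, arXiv:2609.23189.
\bibitem{collective} Senrui Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele, M. Walter, and F. Witteveen, arXiv:2607.11847.
\bibitem{phase} Some phase-sensitive measurement by both parties on the same copy is unavoidable. A $\pi$ phase shift of one mode reverses the sign of the correlation block of a centered two-mode state and leaves both marginals unchanged. It commutes with parity projections, vacuum projections and local squeezing. The data used in Ref.~\cite{rigolin} therefore leave that sign undetermined.
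\bibitem{bei} X. Bei, Shiteng Chen, J. Guan, Y. Qiao, and X. Sun, arXiv:1904.03950.
\bibitem{tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
\bibitem{azizyan} M. Azizyan, A. Krishnamurthy, and A. Singh, arXiv:1506.00898.
\bibitem{books} S. Boucheron, G. Lugosi, and P. Massart, \textit{Concentration Inequalities} (Oxford University Press, 2013); R. Vershynin, \textit{High-Dimensional Probability} (Cambridge University Press, 2018).
\bibitem{kamath} G. Kamath, J. Li, V. Singhal, and J. Ullman, \textit{Privately learning high-dimensional distributions}, in Proc. COLT (2019).
\bibitem{meckes} E. Meckes and M. Meckes, Electron. Commun. Probab. \textbf{18}, no. 78 (2013).
\bibitem{pena} V. H. de la Pe\~na, M. J. Klass, and T. L. Lai, Ann. Probab. \textbf{32}, 1902 (2004).
\bibitem{gill} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\bibitem{ding} J. Ding, Y. Peres, G. Ranade, and A. Zhai, Ann. Appl. Probab. \textbf{29}, 1963 (2019).
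\end{thebibliography}

\end{document}
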